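# A short proof of the light-cone asymptotics of the impenetrable Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng, Xu and Zhao found the asymptotics of the time-dependent sine-kernel determinant in the space-like region, the time-like region and a Painlevé IV transition region. Their proof consists of five steepest-descent analyses. We derive these results, and the asymptotics of the Painlevé transcendent, from one perturbation lemma and one exact algebraic identity. The idea is to weaken the condition at the two Fermi points, which makes each of them a small perturbation. The true condition is restored at the end by a matrix polynomial of degree one.

## 1. The theorem

### The determinant

For $x,t>0$ let $\mathcal K$ be the operator on $L^2(-1,1)$ with kernel
$$
\frac{f_1(\lambda)f_2(\mu)-f_1(\mu)f_2(\lambda)}{\lambda-\mu},\qquad
f_2(\lambda)=\frac{e^{it\lambda^2+ix\lambda}}{\pi},\qquad
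f_1(\lambda)=f_2(\lambda)\ \mathrm{p.v.}\!\int_{\mathbb R}\frac{e^{-2it\mu^2-2ix\mu}}{\mu-\lambda}\,d\mu .
$$
Put $G=\int_{\mathbb R}e^{-2it\mu^2-2ix\mu}d\mu$ and
$$
D=\ln\det(I+\mathcal K),\qquad
b_{++}=\int_{-1}^1 f_1\,(I+\mathcal K)^{-1}f_1-G,\qquad
B_{--}=\int_{-1}^1 f_2\,(I+\mathcal K)^{-1}f_2 .
$$
The zero-temperature field correlator of the impenetrable Bose gas is $-\frac1{2\pi}e^{2it}b_{++}e^{D}$ [IIKS].

We write $\sigma_3=\operatorname{diag}(1,-1)$, $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\sigma_-=\sigma_+^T$. A matrix $F$ *has jump $J$* on an oriented arc if $F_+=F_-J$, where $+$ is the left side. It is analytic away from the arcs listed. It is *normalized* if $F\sim I+F_1/\lambda+F_2/\lambda^2+\cdots$ at infinity.

### The transcendent

Let $\phi=\xi^2/2+s\xi$. Consider a matrix $W(\xi,s)$ with jumps $I+2ie^{-2\phi}\sigma_-$ on $\mathbb R_+$ and $I+2ie^{2\phi}\sigma_+$ on $i\mathbb R_+$, both oriented outwards, such that
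$$
W=O(|\xi|^{1/2}\log|\xi|)\ \text{ at }0,\qquad
W\sim\Big(I+\frac{\Psi_1}{\xi}+\frac{\Psi_2}{\xi^2}+\cdots\Big)\begin{pmatrix}1&0\\0&\xi\end{pmatrix}\ \text{ at }\infty. \tag{1}
$$
In terms of $\Psi=\xi^{-1/2}We^{\phi\sigma_3}$, this is the Painlevé IV Riemann–Hilbert problem with $\Theta=0$, $\Theta_\infty=\frac12$ and Stokes multipliers $s_1=s_2=2i$, $s_3=s_4=0$. Set
$$
y=-2(\Psi_1)_{12},\quad H=(\Psi_1)_{22}=-(\Psi_1)_{11},\quad
h=H-\frac{(\Psi_2)_{12}}{(\Psi_1)_{12}},\quad u=2h-2s. \tag{2}
$$
By the general theory [JM; FIKN, Ch. 5], $u$ is the unique solution of
$$u''=\frac{u'^2}{2u}+\frac32u^3+4su^2+2s^2u$$
with these Stokes multipliers, $y'/y=-u-2s$, and $H$ is the associated Hamiltonian.

### Statement

We use the abbreviations
$$
v=\frac x{2t},\quad c=\cos2x,\quad
\gamma=\frac{e^{i(x^2/2t+2t-\pi/4)}}{\sqrt{2\pi t}},\quad
\epsilon=\frac{e^{i\pi/4}}{\sqrt{2t}},\quad s=\frac{v-1}{\epsilon},\quad
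\eta=\frac{y(s)}2e^{4ix}.
$$

**Theorem.** *Fix $0<\delta<1$ and $C>0$. In (a)–(c), $I+\mathcal K$ is invertible for large $x+t$, and the errors are uniform.*

**(a) Space-like region.** *If $v\ge1+\delta$ and $|c|\ge\delta$, then as $x\to\infty$*
$$
\begin{aligned}
\partial_tD&=-\frac{2i\gamma}{c}+O\big(x^{-1}(1+t^{-1/2})\big),\\
\partial_xD&=-2\tan2x+\frac{2i\gamma}{(v-1)c}\Big(1-\frac{e^{2ix}}{(v+1)c}\Big)+O(x^{-1}),\\
b_{++}&=-\pi e^{-2it}\Big[\frac1c+\gamma\Big(1-\frac{2i\tan2x}{v-1}+\frac{e^{4ix}}{(v^2-1)c^2}\Big)\Big]+O(x^{-1}),\\
B_{--}&=\frac{e^{2it}}\pi\Big[\frac1c-\frac{\gamma}{(v^2-1)c^2}\Big]+O(x^{-1}).
\end{aligned}
$$

**(b) Time-like region.** *If $v\le1-\delta$ and $|c|\ge\delta$, then as $t\to\infty$, with errors $O(t^{-1})$,*
$$
\begin{aligned}
\partial_tD&=-\frac{2i\bar\gamma}{c},\\
\partial_xD&=-2\tan2x+\frac{2i\bar\gamma}{(v+1)c}\Big(1+\frac{e^{2ix}}{(v-1)c}\Big),\\
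b_{++}&=-\pi e^{-2it}\Big[\frac1c+\frac{\bar\gamma}{(v^2-1)c^2}\Big],\\
B_{--}&=\frac{e^{2it}}\pi\Big[\frac1c-\bar\gamma\Big(1+\frac{2i\tan2x}{v+1}+\frac{e^{4ix}}{(v^2-1)c^2}\Big)\Big].
\end{aligned}
$$

**(c) Transition region.** *If $|s|\le C$ and $|1+\eta|\ge\delta$, then as $t\to\infty$, with errors $O(t^{-1})$,*
$$
\begin{aligned}
\partial_tD&=4i\epsilon\Big(H-\frac{\eta h}{1+\eta}\Big),\\
\partial_xD&=2i\,\frac{\eta-1}{\eta+1}-2i\epsilon\,\frac{H-\eta^2(h-H)}{(1+\eta)^2},\\
b_{++}&=\pi\eta e^{-2i(x+t)}\Big[-\frac2{1+\eta}+\epsilon\,\frac{2\eta H-(1+2\eta)h}{(1+\eta)^2}\Big],\\
B_{--}&=\frac{e^{2i(x+t)}}\pi\Big[\frac2{1+\eta}+\epsilon\,\frac{2H+\eta h}{(1+\eta)^2}\Big].
\end{aligned}
$$
*At any pole of $u$, $y$ or $H$ the right sides have removable singularities in $s$, and the formulas still hold.*

**(d) The transcendent.** *Problem (1) is solvable for all $s$ outside a discrete set. As $e^{i\pi/4}s\to+\infty$,*
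$$
u=-2s-\frac{2ie^{-s^2}}{\sqrt\pi}+O(s^{-1}),\qquad y=2-\frac{2ie^{-s^2}}{\sqrt\pi\,s}+O(s^{-2}),\qquad H=O(s^{-1}).
$$
*As $e^{i\pi/4}s\to-\infty$,*
$$
u=-2s-\frac{2e^{s^2}}{\sqrt\pi}+O(s^{-1}),\qquad y=2+\frac{2e^{s^2}}{\sqrt\pi\,s}+O(s^{-2}),\qquad H=-\frac{e^{s^2}}{\sqrt\pi}+O(s^{-1}).
$$

These are Theorems 1.1, 1.2, 1.8 and Proposition 1.7 of [MXZ] in shorter notation. Two points of the statement differ, and both changes are necessary.

* In the first line of (a), [MXZ] states the error $O(x^{-1})$. Our error is the same when $t$ is bounded below. Section 6 shows that $O(x^{-1})$ cannot hold uniformly as $t\to0$.
* The condition $|1+\eta|\ge\delta$ is tacit in [MXZ], whose formulas and proof divide by $1+\eta$. The value $\eta=-1$ does occur, since by (d) $|y|-2$ changes sign on the line $e^{i\pi/4}s\in\mathbb R$.

### Previous work

The equal-time asymptotics were studied by McCoy and Tang [MT]. Cheianov and Zvonarev [CZ] and Kozlowski [K] analysed families of time-dependent sine kernels away from the light cone. The theorem of [K] assumes $|\operatorname{Re}\nu|<\frac12$ at the endpoints, whereas our kernel has phase shift $\nu=\frac12$. The recent analysis [GKM] is directed at thermal states. Painlevé IV appeared in the related nonlinear Luttinger liquid in [PKL].

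The only proof of the Theorem that I know is that of [MXZ]. It performs five Deift–Zhou analyses, three for the determinant and two for the transcendent. These use global parametrices, confluent hypergeometric parametrices and parametrices at stationary points. For the determinant the local and global parametrices fail to match, and auxiliary Riemann–Hilbert problems repair the mismatch. Each analysis ends by computing the first correction to its error matrix.

### What is new

We first solve a *relaxed* problem, which allows inverse square-root singularities at $\pm1$. The original solution is then exactly
$$\frac{\lambda+A}{\sqrt{\lambda^2-1}}\times(\text{relaxed solution}),\qquad A^2=I .$$
This has three consequences.

1. Every endpoint model is close to the identity on the boundary of its disc. No global parametrix or auxiliary matching problem is needed, and the stationary point needs no disc.
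2. One small-norm argument, Lemma 2, serves all five cases.
3. No correction to an error matrix is computed. The subleading terms come from a Gaussian integral, or from the definition (2), by $2\times2$ linear algebra.

The proof also covers possible poles of the transcendent, which [MXZ] does not discuss.

Rational prefactors are the classical Darboux–Schlesinger transformations [JM]. They were used to repair mismatched parametrices by Bothner and Its [BI], among others, and in [MXZ]. Here the factor is applied after the small-norm step and plays no part in it. Our Bessel matrix is a renormalized half-integer case of the usual confluent hypergeometric model.

## 2. Standard tools

We use four published facts. Put
$$
\theta(\lambda)=t(\lambda^2-1)+x\lambda,\qquad U=I+2ie^{-2i\theta}\sigma_+,\qquad L=I-2ie^{2i\theta}\sigma_- .
$$
Let NE, NW, SW, SE denote infinity in the four diagonal directions. A labelled arrow denotes a straight oriented arc with its jump. Let
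$$\Gamma=\big(\mathrm{NW}\xrightarrow{U}-1\xrightarrow{L}1\xrightarrow{U}\mathrm{SE}\big).$$

**(T1) Riemann–Hilbert representation** [IIKS; KBI, Chs. XIV–XV; DIZ, §2]. Suppose $Y$ is normalized, is at most logarithmic at $\pm1$, and has the jumps of $\Gamma$ with $-L$ in place of $L$. Then $I+\mathcal K$ is invertible, and
$$
\partial_xD=2i(Y_1)_{11},\quad b_{++}=\pi e^{-2it}(Y_1)_{12},\quad B_{--}=-\frac{e^{2it}}{\pi}(Y_1)_{21},\quad
\partial_tD=2i\operatorname{tr}\sigma_3Y_2. \tag{3}
$$
To fix conventions, let $X$ be the usual normalized matrix with jump $I+2\pi i\binom{f_1}{f_2}(f_2,-f_1)$ on $(-1,1)$. Then
$$
Y=\Xi^{-1}X\,\Xi\,\Big(I+\frac{\sigma_+}\pi\int_\Gamma\frac{e^{-2i\theta(\mu)}}{\mu-\lambda}d\mu\Big),\qquad \Xi=\operatorname{diag}(\pi e^{-2it},1). \tag{4}
$$
We have rotated the tails of the real line, which changes neither $f_1$ nor $G$.

**(T2) Small-norm theorem** [DKMVZ, §7]. Let $\Sigma$ be a fixed finite union of circles and rays. Suppose the jump $J$ on each arc continues analytically to a neighbourhood of fixed width, where $\|J-I\|\le\kappa e^{-|\lambda|}$. Suppose the cyclic product of the jumps at each junction is $I$. Then for small $\kappa$ there is a normalized $R$ with jump $J$, and $R-I$, $R_1$, $R_2$ are uniformly $O(\kappa)$.

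**(T3) Bessel functions** [DLMF, §§10.30, 10.34, 10.40]. For $\nu=0,1$ let $k_\nu(\zeta)=\sqrt{2\zeta/\pi}\,e^\zeta K_\nu(\zeta)$. At infinity, $k_\nu=1+O(1/\zeta)$ in closed subsectors of $|\arg\zeta|<3\pi/2$. At zero, $k_0=O(|\zeta|^{1/2}\log|\zeta|)$ and $k_1=O(|\zeta|^{-1/2})$. Moreover,
$$k_\nu(\zeta e^{i\pi})-k_\nu(\zeta e^{-i\pi})=2i(-1)^\nu e^{-2\zeta}k_\nu(\zeta). \tag{5}$$

**(T4) Analytic Fredholm alternative** [FZ; BIK]. Problem (1) has at most one solution. If it is solvable for one $s$, then it is solvable off a discrete set and $W$ is meromorphic in $s$. The estimates (1) are locally uniform off that set.

## 3. The relaxed problem

### Directions

Let $w=\lambda-a$ and let $\mathbf d$ be a nonzero column vector. Say that $M$ *has direction $\mathbf d$ at $a$* if, as $w\to0$,
$$
M=O(|w|^{-1/2}\log|w|),\qquad \ell M=O(|w|^{1/2}\log|w|)\ \text{ for every constant row $\ell$ with }\ell\mathbf d=0 .
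$$
Only the line spanned by $\mathbf d$ matters. Bounded right factors preserve the direction. A left factor $F$ that is analytic and invertible at $a$ changes it to $F(a)\mathbf d$.

**Lemma 1 (exact factorization).** *Let $M$ be normalized, with the jumps of $\Gamma$ and linearly independent directions $\mathbf d_a$ at $a=\pm1$. Define $A$ by $A\mathbf d_a=-a\,\mathbf d_a$. Then*
$$Y=\frac{\lambda+A}{\sqrt{\lambda^2-1}}\,M$$
*satisfies the hypotheses of* (T1), *and*
$$Y_1=A+M_1,\qquad Y_2=\tfrac12I+AM_1+M_2. \tag{6}$$

*Proof.* The square root, cut along $[-1,1]$ and asymptotic to $\lambda$, turns $L$ into $-L$. Write $\lambda+A=w+(a+A)$. The rows of $a+A$ annihilate $\mathbf d_a$, so $(\lambda+A)M=O(|w|^{1/2}\log|w|)$. Hence $Y$ is at most logarithmic at $a$. Expanding at infinity gives (6). ∎

### Splitting the contour

The matrices $U$ and $L$ are entire. An arc can therefore be moved across a region by multiplying the solution there, on the right, by its jump or the inverse. We do this only in diagonal strips and half-strips, along which that jump tends to $I$ at a Gaussian rate. Such a move is reversible and changes neither the directions nor the expansion at infinity.

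Moving the segment $(-1,1)$ across $(-1,1)+e^{i\pi/4}\mathbb R_+$ splits $\Gamma$ into two disjoint pieces:
$$
\Gamma_{\rm P}=\big(\mathrm{NW}\xrightarrow{U}-1\xrightarrow{L}\mathrm{NE}\big),\qquad
V_1=\big(\mathrm{NE}\xrightarrow{L}1\xrightarrow{U}\mathrm{SE}\big).
$$
If $v\ne1$, then $\Gamma_{\rm P}$ splits further into a line $\Gamma_{\rm G}$ through the stationary point $-v$ and a wedge $V_{-1}$.

* For $v>1$, move its $U$-ray across $(-v,-1)+e^{-i\pi/4}\mathbb R$. This gives
$$\Gamma_{\rm G}=\big(\mathrm{NW}\xrightarrow{U}-v\xrightarrow{U}\mathrm{SE}\big),\qquad V_{-1}=\big(\mathrm{SE}\xrightarrow{U}-1\xrightarrow{L}\mathrm{NE}\big).$$
* For $v<1$, move its $L$-ray across $(-1,-v)+e^{i\pi/4}\mathbb R$. This gives
$$\Gamma_{\rm G}=\big(\mathrm{SW}\xrightarrow{L}-v\xrightarrow{L}\mathrm{NE}\big),\qquad V_{-1}=\big(\mathrm{NW}\xrightarrow{U}-1\xrightarrow{L}\mathrm{SW}\big).$$

The problem on $\Gamma_{\rm G}$ alone is solved by a Gaussian integral, and the one on $\Gamma_{\rm P}$ alone is Painlevé IV. The next lemma adds wedges to either.

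### Adding wedges

Put $\Lambda=x+t$ and $p_a=ae^{-2i\theta(a)}$, and abbreviate
$$p=p_{-1}=-e^{2ix},\qquad q=p_1=e^{-2ix}.$$

**Lemma 2.** *Let $S\subset\{-1,1\}$, with $|v+a|\ge\delta$ for $a\in S$. Let $E$ be normalized, and suppose it is analytic with $\|E-I\|\le\frac12$ within distance $\delta/2$ of each $V_a$, $a\in S$. For large $\Lambda$ there is a normalized $M$ with the jumps of $E$ and of these wedges. Outside the discs $|\lambda-a|\le\delta/4$, $a\in S$, it has the form $M=RE$, and at $a\in S$ it has direction*
$$\mathbf d_a=R(a)E(a)\binom{p_a}{1}.$$
*Here $R$ is analytic off the boundary circles and the parts of the wedges outside them, and $R-I$, $R_1$, $R_2$ are $O(\Lambda^{-1})$ with constants depending only on $\delta$.*

*Proof.* We have $|\theta'(a)|=2t|v+a|\ge\mathrm{const}\cdot\Lambda$. In the disc about $a$ put
$$\zeta=i\big(\theta(\lambda)-\theta(a)\big)=i\theta'(a)\,w\Big(1+\frac{w}{2(v+a)}\Big).$$
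The last factor is within $\frac18$ of $1$. So, up to an error of at most $\arcsin\frac18$, $\arg\zeta$ is $\pi/4$ on the $U$-ray and $3\pi/4$ on the $L$-ray. Define
$$
P_a=\begin{pmatrix}1&-p_a\\1&p_a\end{pmatrix}^{-1}
\begin{pmatrix}k_0(\zeta)&-p_ak_0(-\zeta)\\ k_1(\zeta)&p_ak_1(-\zeta)\end{pmatrix}.
$$
Here $k_\nu(\zeta)$ is cut along the $L$-ray and is principal on the $U$-ray. For $k_\nu(-\zeta)$ the two rays exchange roles. By (T3), $P_a$ has three properties.

* *It has the jumps of $V_a$.* By (5), the difference of boundary values of $k_\nu(-\zeta)$ on the $U$-ray is $-2ia(-1)^\nu e^{-2\zeta}k_\nu(\zeta)$. That of $k_\nu(\zeta)$ on the $L$-ray is $2ia(-1)^\nu e^{2\zeta}k_\nu(-\zeta)$. The factor $a$ records the orientation. Since $ap_ae^{-2\zeta}=e^{-2i\theta}$, these are the jumps $U$ and $L$.
* *It has direction $(p_a,1)^T$ at $a$*, because $(1,-p_a)P_a$ contains only $k_0$.
* *It is $I+O(\Lambda^{-1})$ near the boundary circle*, also after a small continuation across the rays. Indeed $|p_a|=1$, and on the circle $|\zeta|\ge\mathrm{const}\cdot\Lambda$ and $|\arg(\pm\zeta)|\le\frac{5\pi}4+\arcsin\frac18<\frac{3\pi}2$.

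Set $M=REP_a$ in the discs and $M=RE$ outside. Then $M$ has the required jumps if $R$ has jump $EP_aE^{-1}$ on the clockwise circles, and $EUE^{-1}$ or $ELE^{-1}$ on the rays outside them. These jumps are consistent at the junctions because $P_a$ has the jumps of $V_a$.

Near the rays, the two terms of $\operatorname{Im}\theta=\theta'(a)\operatorname{Im}w+t\operatorname{Im}w^2$ have the same sign, positive for $L$ and negative for $U$. The jumps there are thus $I+O(e^{-\mathrm{const}\,\Lambda|w|})$. Now (T2) gives $R$, with $\kappa=O(\Lambda^{-1})$. ∎

## 4. Away from the light cone: proof of (a) and (b)

The jump $J$ on $\Gamma_{\rm G}$ is triangular, so its normalized solution is $E=I+\frac1{2\pi i}\int_{\Gamma_{\rm G}}\frac{J(\mu)-I}{\mu-\lambda}d\mu$. Put $\mu=-v+e^{\mp i\pi/4}r$, with the upper sign for $v>1$. Then
$$
E=I+N\sqrt{\frac{2t}\pi}\int_{\mathbb R}\frac{e^{-2tr^2}\,dr}{\lambda-\mu},\qquad
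N=E_1=\begin{cases}-\gamma\sigma_+,&v>1,\\ \ \ \bar\gamma\sigma_-,&v<1.\end{cases} \tag{7}
$$
If $\lambda$ is at distance $d$ from $\Gamma_{\rm G}$, then $\big|\frac1{\lambda-\mu}-\frac1{\lambda+v}\big|\le|r|/d^2$. Hence $E$ differs from $I+N/(\lambda+v)$ by at most $1/(2\pi td^2)$.

The wedge $V_a$ is at distance $|v+a|/\sqrt2$ from $\Gamma_{\rm G}$. So $d\ge\mathrm{const}\,(1+v)$ within $\delta/2$ of either wedge. Since $t(1+v)\ge\Lambda/2$, we have there
$$E=I+\frac N{\lambda+v}+O(\Lambda^{-1})=I+O(\Lambda^{-1/2}). \tag{8}$$

Apply Lemma 2 with $S=\{-1,1\}$ and move the contour back to $\Gamma$. The resulting $M$ satisfies
$$
M_1=N+O(\Lambda^{-1}),\quad M_2=E_2+O\Big(\frac{1+|\gamma|}\Lambda\Big),\quad
\mathbf d_a=\Big(I+\frac N{v+a}+O(\Lambda^{-1})\Big)\binom{p_a}1. \tag{9}
$$
Thus $\mathbf d_a$ is proportional to $(p_a+\dot p_a+O(\Lambda^{-1}),\,1)^T$, where
$$\dot p_a=-\frac{\gamma}{v+a}\quad(v>1),\qquad \dot p_a=-\frac{\bar\gamma\,p_a^2}{v+a}\quad(v<1).$$
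We have $\dot p_a=O(\Lambda^{-1/2})$ and $p-q=-2c$. So the directions are independent for large $\Lambda$, and Lemma 1 applies.

The matrix with eigenvectors $(p,1)^T$, $(q,1)^T$ and eigenvalues $1$, $-1$ is
$$
A^0=\frac1{p-q}\begin{pmatrix}p+q&-2pq\\2&-p-q\end{pmatrix}
=\frac1c\begin{pmatrix}i\sin2x&-1\\-1&-i\sin2x\end{pmatrix}.
$$
Taylor's formula in $p$ and $q$ gives $A=A^0+\dot A+O(\Lambda^{-1})$, with
$$
\dot A=\frac1{2c^2}\left[\dot p_1\begin{pmatrix}p&-p^2\\1&-p\end{pmatrix}-\dot p_{-1}\begin{pmatrix}q&-q^2\\1&-q\end{pmatrix}\right].
$$
Its entries are as follows.

| entry | $2c^2\dot A/\gamma$ for $v>1$ | $2c^2\dot A/\bar\gamma$ for $v<1$ |
|---|---|---|
| $11$ | $\dfrac{e^{-2ix}}{v-1}+\dfrac{e^{2ix}}{v+1}$ | $\dfrac{e^{2ix}}{v-1}+\dfrac{e^{-2ix}}{v+1}$ |
| $12$ | $\dfrac{e^{4ix}}{v+1}-\dfrac{e^{-4ix}}{v-1}$ | $-\dfrac2{v^2-1}$ |
| $21$ | $\dfrac2{v^2-1}$ | $\dfrac{e^{4ix}}{v-1}-\dfrac{e^{-4ix}}{v+1}$ |

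By (6), $Y_1=A^0+N+\dot A+O(\Lambda^{-1})$. Insert this in (3), and use $e^{-2ix}=2c-e^{2ix}$ and $e^{-4ix}=e^{4ix}-4ic\sin2x$. This gives the formulas for $\partial_xD$, $b_{++}$ and $B_{--}$.

Finally, $E_2$ is off-diagonal, and
$$(A-A^0)N=O\Big(\frac{|\gamma|^2}{1+v}+\frac{|\gamma|}\Lambda\Big)=O\Big(\frac{1+|\gamma|}\Lambda\Big).$$
So (6) and (9) give
$$\operatorname{tr}\sigma_3Y_2=\operatorname{tr}\sigma_3A^0N+O\big(\Lambda^{-1}(1+t^{-1/2})\big).$$
The trace on the right is $-\gamma/c$ for $v>1$ and $-\bar\gamma/c$ for $v<1$. This proves (a) and (b). ∎

## 5. The transition

Call $\Phi(\xi)$ a *relaxed Painlevé solution* if it is normalized, has the jumps of $W$, and has a direction at $0$. Put
$$\xi=\frac{\lambda+1}\epsilon,\qquad \Delta=\operatorname{diag}(p,1).$$
Then $\phi=-i(\theta(\lambda)-\theta(-1))$, so $pe^{2\phi}=-e^{-2i\theta}$. It follows that $\Phi$ has the jumps of $W$ exactly when $\Delta\Phi\Delta^{-1}$, as a function of $\lambda$, has those of $\Gamma_{\rm P}$. Note that the $U$-ray of $\Gamma_{\rm P}$ is oriented inwards.

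If $\Phi$ has direction $(m,1)^T$, then
$$W=\begin{pmatrix}1&0\\-(\Phi_1)_{21}&1\end{pmatrix}\begin{pmatrix}1&-m\\0&\xi\end{pmatrix}\Phi$$
solves (1). Its first row is $(1,-m)\Phi$, so (2) becomes
$$y=2m,\qquad (1,-m)\,\Phi_1=\big(-H,\ m(h-H)\big). \tag{10}$$

### Proof of (d)

Given $s$ with $e^{i\pi/4}s$ real and of large modulus, choose $t=2|s|^2$. Choose $v=\frac32$ if $e^{i\pi/4}s>0$ and $v=\frac12$ otherwise. Then $v-1=\epsilon s$.

Apply Lemma 2 to the Gaussian solution (7), now with $S=\{-1\}$ and $\delta=\frac12$, and move the contour back to $\Gamma_{\rm P}$. Then $\Phi=\Delta^{-1}M\Delta$ is a relaxed Painlevé solution. As in (9), it satisfies $\Phi_1=Q+O(s^{-1})$ and has direction $\big(I+Q/s+O(s^{-2})\big)(1,1)^T$, where
$$
Q=\epsilon^{-1}\Delta^{-1}N\Delta=\begin{cases}-i\pi^{-1/2}e^{-s^2}\sigma_+,&v>1,\\ -\pi^{-1/2}e^{s^2}\sigma_-,&v<1.\end{cases}
$$
Here $|e^{s^2}|=1$. In particular (1) is solvable for these $s$, so (T4) applies. By (10),
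$$
\frac y2=1+\frac{Q_{12}-Q_{21}}s+O(s^{-2}),\qquad H=Q_{21}+O(s^{-1}),\qquad h=Q_{12}+Q_{21}+O(s^{-1}).
$$
Since $u=2h-2s$, this is (d). ∎

### Relaxed solutions for bounded $s$

**Lemma 3.** *Near every $s_0\in\mathbb C$ there is a relaxed Painlevé solution that is holomorphic in $s$. Its expansion at infinity is uniform, $\operatorname{tr}\Phi_1=0$, and its direction is $(y/2,1)^T$, read as $(1,0)^T$ at a pole of $y$.*

*Proof.* Put $m=y/2$. The rows of $W$ are
$$r_1=(1,-m)+\frac{(-H,\ m(h-H))}\xi+O(\xi^{-2}),\qquad r_2=(0,\ \xi+H)+O(\xi^{-1}).$$
For a scalar $\beta(s)$ define $\Phi$ by
$$
\xi\Phi=\binom{\xi r_1+mr_2}{r_2}+\beta\binom m1r_1,\qquad\text{so that}\qquad
\Phi_1=\begin{pmatrix}-H&mh\\0&H\end{pmatrix}+\beta\begin{pmatrix}m&-m^2\\1&-m\end{pmatrix}.
$$
It is normalized, and $(1,-m)\Phi=r_1$. If $s_0$ is not a pole of $W$, take $\beta=0$ and we are done. The rest of the proof concerns poles only.

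*Claim.* A row $(f,g)$ with the jumps of $W$ vanishes if it is $O(|\xi|^{1/2}\log|\xi|)$ at $0$ and $O(1/\xi)$ at infinity.

The row $(fe^\phi,ge^{-\phi})$ has constant unimodular jumps, so its Wronskian $fg'-f'g-2\phi'fg$ has none. The jumps continue $f$ and $g$ to slightly larger sectors with the same bounds. By Cauchy's estimates the Wronskian is $O(\log^2|\xi|)$ at $0$ and $O(1/\xi)$ at infinity, hence zero.

In the left half-plane, therefore, either $g=0$ or $f=\mathrm{const}\cdot ge^{-2\phi}$. In the second case $f$ is bounded there and has Gaussian decay along $\mathbb R_-$, so $f=0$ by Phragmén–Lindelöf. Each of $f,g$ is analytic off a single ray, across which it jumps by a nonzero multiple of the other. So both vanish, and the claim follows.

Now take a combination of $r_1,\xi r_1,r_2$ with coefficients meromorphic in $s$. If its polynomial part at $\xi=\infty$ is holomorphic at $s_0$, then so is the whole row, since otherwise its leading Laurent coefficient would contradict the claim. Here Cauchy's formula on a circle about $s_0$ transfers the estimates in $\xi$ to the Laurent coefficients, and then to a disc about $s_0$. So it suffices to make $\Phi_1$ holomorphic.

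* If $m$ is finite at $s_0$, then $r_1$ is holomorphic, and hence so are $H$ and $mh$. Take $\beta=0$.
* If $m$ has a pole, then $r_1/m$ is holomorphic, and hence so are $H/m$, $h-H$ and $h/m$. Take $\beta=h/m$, which gives $\Phi_1=\left(\begin{smallmatrix}h-H&0\\h/m&H-h\end{smallmatrix}\right)$. The direction follows from $(1/m,-1)\Phi=r_1/m$. ∎

### Proof of (c)

Cover $|s|\le C$ by finitely many neighbourhoods from Lemma 3. Put
$$E=\Delta\Phi\Delta^{-1},\qquad N=\epsilon\,\Delta\Phi_1\Delta^{-1}=O(t^{-1/2}).$$
Then $E_1=N$ and $E_2=-N+O(t^{-1})$. Near $V_1$ we have $E=I+N/(\lambda+1)+O(t^{-1})$.

Apply Lemma 2 with $S=\{1\}$ and move the contour back to $\Gamma$. Since $py/2=-\eta q$, the directions of $M$ are
$$
\mathbf d_{-1}=\big(I+O(t^{-1})\big)\binom{-\eta q}1,\qquad
\mathbf d_1=\big(I+\tfrac12N+O(t^{-1})\big)\binom q1 .
$$
Let $\Pi$ be the projection onto $(q,1)^T$ along $(-\eta q,1)^T$. Using (10) for the second identity, we have
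$$
\Pi=\frac1{1+\eta}\binom1{1/q}\big(1,\ \eta q\big),\qquad
\Pi N=\frac\epsilon{1+\eta}\binom1{1/q}\big(-H,\ \eta q(H-h)\big). \tag{11}
$$
The projection is bounded for $|1+\eta|\ge\delta$, including $\eta=\infty$. By Lemma 3, both matrices in (11) extend across the poles of $u,y,H$.

The two directions are thus uniformly independent, and Lemma 1 applies. The projection onto $\mathbf d_1$ along $\mathbf d_{-1}$ is $\Pi+\frac12(I-\Pi)N\Pi+O(t^{-1})$, so
$$A=I-2\Pi-(I-\Pi)N\Pi+O(t^{-1}).$$
Since $\operatorname{tr}N=0$ and $I-\Pi$ has rank one, $(I-\Pi)N(I-\Pi)=-\operatorname{tr}(\Pi N)(I-\Pi)$. Hence (6) gives
$$
Y_1=I-2\Pi+\Pi N-\operatorname{tr}(\Pi N)(I-\Pi)+O(t^{-1}),\qquad
Y_2=\tfrac12I-2\Pi N+O(t^{-1}).
$$
Substituting (11), we find, with errors $O(t^{-1})$,
$$
\begin{aligned}
(Y_1)_{11}&=\frac{\eta-1}{1+\eta}-\epsilon\,\frac{H-\eta^2(h-H)}{(1+\eta)^2},&
(Y_1)_{12}&=-\frac{2\eta q}{1+\eta}+\epsilon\eta q\,\frac{2\eta H-(1+2\eta)h}{(1+\eta)^2},\\
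(Y_1)_{21}&=-\frac{2}{q(1+\eta)}-\epsilon\,\frac{2H+\eta h}{q(1+\eta)^2},&
\operatorname{tr}\sigma_3Y_2&=2\epsilon\Big(H-\frac{\eta h}{1+\eta}\Big).
\end{aligned}
$$
By (3) these are the four formulas of (c). The Theorem is proved. ∎

## 6. Why the first error term in (a) must depend on $t$

Fix $x>0$ and let $t\to0$. With $E$ as in (7), the Plemelj formula gives $f_1=\pi e^{-2it}f_2\,(E_{12}-ie^{-2i\theta})$, and $E_{12}\to0$ locally uniformly in $\lambda$. So the kernel of $\mathcal K$ tends uniformly to $-2\sin x(\lambda-\mu)/\pi(\lambda-\mu)$.

For $x$ outside a discrete set, the limit of $I+\mathcal K$ is invertible, and then $X_2$ and $B_{--}$ converge. By (3) and (4),
$$\partial_tD=2i\operatorname{tr}\sigma_3X_2-2\pi ie^{-2it}\gamma\,B_{--},$$
while $|\gamma|\to\infty$.

Suppose $\partial_tD+2i\gamma/c$ stayed bounded as $t\to0$ for all such $x$ in some interval. Then $\pi B_{--}(x,0)=1/\cos2x$ there. Both sides are meromorphic in $x$, so they would agree at $x=0$. But their values at $x=0$ are $2/\pi$ and $1$. Hence an error $O(x^{-1})$ uniform down to $t=0$ is impossible.
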